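\documentclass{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{prop}{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\En}{\mathcal E}
\newcommand{\HD}{\mathit{HD}}

\begin{document}
\title{Free and wired uniform spanning forests can be distinct and equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benjamini, Lyons, Peres and Schramm asked whether the free and the wired uniform spanning forests of an infinite network are mutually singular whenever they are distinct. We show that the answer is negative: on a certain graph of maximal degree three the two measures are distinct and have the same null sets. The proof studies the limit of the ratio of the two measures by modifying a forest at one of infinitely many levels. We also give general sufficient conditions for absolute continuity and for singularity.
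\end{abstract}

\section*{Introduction}

The uniform spanning tree of a finite graph has two natural analogues on an infinite graph. Both are limits along an exhaustion by finite subgraphs. If the exterior of each subgraph is deleted, the limit is the \emph{free spanning forest} FSF. If the exterior is contracted to a point, the limit is the \emph{wired spanning forest} WSF. These measures go back to Pemantle \cite{Pem}. Their general theory, which also covers networks (graphs with positive conductances on the edges), was developed by Benjamini, Lyons, Peres and Schramm \cite{BLPS}.

The two measures differ exactly when the network carries a nonconstant harmonic function of finite energy. Can one then tell them apart with certainty from a single sample? In other words, \emph{does $\mathrm{FSF}\ne\mathrm{WSF}$ imply that $\mathrm{FSF}$ and $\mathrm{WSF}$ are mutually singular?} This question was posed in \cite[Section 15]{BLPS} and is repeated among the open questions of \cite[Chapter 10]{LP}. The answer is known to be positive for trees, and for networks whose automorphism group has an infinite orbit. To our knowledge the general case has remained open. Our main result settles it.

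\begin{theorem}\label{main}
There is a connected simple graph of maximal degree $3$, with unit conductances, on which $\mathrm{FSF}$ and $\mathrm{WSF}$ are distinct and mutually absolutely continuous.
\end{theorem}

One of the two absolute continuities holds for a whole class of networks. Write $c(x)$ for the sum of the conductances at a vertex $x$, and $\HD$ for the space of harmonic functions of finite energy.

\begin{theorem}\label{general}
Suppose that the random walk $(X_n)$ on a network satisfies $\mathbb E\sum_{n\ge0}c(X_n)<\infty$, and that $\dim\HD<\infty$. Then $\mathrm{FSF}$ is absolutely continuous with respect to $\mathrm{WSF}$.
\end{theorem}

The free forest can be obtained from the wired one by adding $\dim\HD-1$ edges on average. One might therefore hope for a positive answer at least when $\dim\HD=\infty$. This fails too.

\begin{theorem}\label{infinite}
For every $\varepsilon>0$ there is a connected simple graph of maximal degree $3$, with unit conductances, such that $\dim\HD=\infty$ and the total variation distance between $\mathrm{FSF}$ and $\mathrm{WSF}$ is less than $\varepsilon$.
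\end{theorem}

The closest earlier work is that of Heicklen and Lyons \cite{HL}. They call a random subgraph \emph{change intolerant} if the state of each edge is almost surely determined by the other edges, and they characterize the spherically symmetric trees on which WSF has this property. Their examples show that the determinantal measures of two nested subspaces need not be singular. Those examples do not answer the question above, because on a tree FSF is a point mass. Our graphs are built from trees of that kind by adding edges that destroy most of the harmonic functions. A related phenomenon for the zeros of the hyperbolic Gaussian analytic function was found by Holroyd and Soo \cite{HS}.

To prove $\mathrm{WSF}\ll\mathrm{FSF}$ we use an idea of Gorin \cite{Gor}, whose work builds on \cite{KOV}. He compared two measures on paths in the Gelfand--Tsetlin graph through the limit of their ratio. A change of a path at a single level leaves a recognizable trace in this ratio. Hence the set of paths without such traces has arbitrarily many disjoint copies of the same measure, and so is null. Gorin applied this to the set where the limit is finite and positive, and obtained singularity. We apply it to the set where the limit is zero, and obtain absolute continuity.

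Our modifications do not preserve the measure, so we need an estimate for the cost of inserting an edge. It is proved using the forest in which one vertex is wired to infinity, a tool of Morris \cite{Mor} and of Lyons, Morris and Schramm \cite{LMS}. Modifications of spanning forests that insert one edge and delete another were used in \cite{HN,Tim}. Here nothing is deleted.

The Appendix contains a positive result: if WSF is change intolerant, then FSF and WSF are equal or singular. Thus the effect found in \cite{HL} is present in every counterexample.

\section{Spanning forests, Dirichlet functions, reduction to networks}

The standard facts recalled in this section are proved in \cite{BLPS}, \cite{Ly} and \cite[Chapters 2, 4, 9, 10]{LP}.

A \emph{network} is a connected locally finite graph $(V,E)$ with conductances $c(e)>0$. The number $1/c(e)$ is the \emph{resistance} of $e$. On a finite network a random spanning tree is chosen with probability proportional to the product of its conductances. Given an infinite network, exhaust it by finite connected sets $V_m$. The free forest is the weak limit of the random spanning trees of the networks induced on $V_m$. The wired forest is the corresponding limit when $V\setminus V_m$ is contracted to one vertex $\partial$. From now on
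$$\mu=\mathrm{WSF},\qquad \nu=\mathrm{FSF}.$$
These are measures on the space $\Omega$ of all subsets $\omega\subset E$. We write $\omega+e$ for $\omega\cup\{e\}$, and $Z+e$ for $\{\omega+e:\omega\in Z\}$. For a finite set $K\subset E$ and $A\subset K$ put
$$[K,A]=\{\omega:\omega\cap K=A\},\qquad B=K\setminus A.$$

Orient the edges. For $u:V\to\mathbb R$ set
$$du(e)=u(e^+)-u(e^-),\qquad \nabla u(e)=\sqrt{c(e)}\,du(e),\qquad \En(u)=\sum_e\nabla u(e)^2.$$
Let $D$ be the space of functions of finite energy $\En$, and $\HD\subset D$ the subspace of harmonic functions.

Assume that the network is transient. The completion $D_0$ of the finitely supported functions in the energy norm is a Hilbert space of functions, and it contains no nonzero constants. We have $D=D_0\oplus\HD$, and $\nabla D_0\perp\nabla\HD$ in $\ell^2(E)$. The \emph{Green function} $g_x(y)=g(x,y)$ is the expected number of visits to $y$ by the walk started at $x$, divided by $c(y)$. It is symmetric, and
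$$g(x,x)\ge 1/c(x),\qquad g_x\in D_0,\qquad \langle\nabla g_x,\nabla u\rangle=u(x)\quad\text{for } u\in D_0.$$
We will also use the quantity
$$b(x)=\sum_{y\ne x}g(x,y)\,c(y)^2.$$

Write $\bar u=\min(\max(u,0),1)$. If $f\in D$ takes values in $[0,1]$, then
\begin{equation}\label{clip}
u\in f+D_0\quad\Longrightarrow\quad \bar u\in f+D_0.
\end{equation}
Indeed, if finitely supported functions $\varphi_k$ tend to $u-f$ in $D_0$, then the functions $\overline{f+\varphi_k}-f$ are finitely supported, have bounded energy, and tend to $\bar u-f$ pointwise.

A closed subspace $L\subset\ell^2(E)$ with orthogonal projection $Q$ defines the \emph{determinantal measure} $P^L$ on $\Omega$ by
\begin{equation}\label{det}
P^L[K,A]=(-1)^{|B|}\det(Q_K-I_B).
\end{equation}
Here $Q_K$ is the $K\times K$ submatrix of $Q$, and $I_B$ is the coordinate projection onto $B$. We need three facts.
\begin{enumerate}
\item $\mu=P^{\nabla D_0}$ and $\nu=P^{\nabla D}$. In particular, $\mu\ne\nu$ if and only if $\dim\HD>1$. (On a recurrent network $\mu=\nu$.)
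\item If $\dim L<\infty$, then $|\omega|=\dim L$ for $P^L$-almost every $\omega$.
\item If $L\subset L'$, then there is a coupling $(\omega,\omega')$ of $P^L$ and $P^{L'}$ with $\omega\subset\omega'$. In any such coupling $\mathbb E|\omega'\setminus\omega|=\dim(L'\ominus L)$.
\end{enumerate}
Below, $W=\nabla D_0$ and $Q$ is the projection onto $W$. If $\mu[K,A]>0$, then the matrix
$$T=Q_K-I_B$$
is invertible. Let $U\perp W$ be a closed subspace, and let $R:U\to\ell^2(K)$ be the restriction map. Applying \eqref{det} to $W\oplus U$ replaces $T$ by $T+RR^*$, so
\begin{equation}\label{ratio}
\frac{P^{W\oplus U}[K,A]}{\mu[K,A]}=\det\left(I+R^*T^{-1}R\right).
\end{equation}

The next proposition allows us to work with networks instead of graphs.

\begin{proposition}\label{subdiv}
Suppose that all resistances of a network are integers. Replace each edge of resistance $\rho$ by a path of $\rho$ edges of unit conductance. This preserves $\dim\HD$, the relations $\mu\ll\nu$ and $\nu\ll\mu$, and the total variation distance between $\mu$ and $\nu$.
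\end{proposition}
\begin{proof}
Harmonic functions on the new graph are the linear interpolations of harmonic functions on the network, and the energies agree.

Given $\omega\subset E$, keep the whole path of each $e\in\omega$. From the path of each $e\notin\omega$ remove one uniformly chosen edge, independently. For a finite network this turns its random spanning tree into the uniform spanning tree of the subdivision, because $\prod_{e\notin\omega}c(e)^{-1}$ is proportional to $\prod_{e\in\omega}c(e)$. In the limit, the same random map takes $\mu$ and $\nu$ to the two forests of the new graph. Since $\omega$ can be read off from its image, the claim follows.
\end{proof}

We now define the network $\Gamma$ that proves Theorem \ref{main}. Let $\mathbb T$ be the rooted tree whose vertices of level $n\ge0$ are labelled by the binary words of length $\lceil n/2\rceil$. A vertex of even level has two children, whose words are obtained by appending $0$ or $1$. A vertex of odd level has one child, with the same word. Denote the level of $x$ by $|x|$, and put
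$$N_n=2^{\lceil n/2\rceil},\qquad \rho_n=2^{\lfloor n/5\rfloor},\qquad r_n=\sum_{k>n}\rho_k/N_k.$$
The edges between levels $n-1$ and $n$ have resistance $\rho_n$.

An additional edge joining two vertices of the same level is called a \emph{rung}. Define $i(k)$ by requiring $k/2^{i(k)-1}$ to be an odd integer. Then $i(k)\le k$, and $i(k)$ takes every positive integer value infinitely often. The \emph{full matching} of the level $n=2k-1$ consists of rungs of resistance $\rho_n$ between all pairs of words that differ exactly in the digit $i(k)$.

The network $\Gamma$ is $\mathbb T$ together with the following rungs at each level $n=2k-1$.
\begin{itemize}
\item If $k$ is even, so that $i(k)\ge2$, we add the full matching.
\item If $k=2j-1$, we add a single rung $e_j$, oriented from $00\dots0$ to $10\dots0$, of resistance $\Lambda\rho_n$. Here $\Lambda$ is a large integer.
\end{itemize}
The graph of $\Gamma$ is simple, its degrees are at most $3$, and its resistances are integers. By Proposition \ref{subdiv}, it suffices to show that $\mu$ and $\nu$ are distinct and equivalent on $\Gamma$.

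\section{Scheme of proof}

Fix finite sets $K_n\uparrow E$ and consider the ratios
$$M_n(\omega)=\frac{\nu[K_n,\omega\cap K_n]}{\mu[K_n,\omega\cap K_n]}.$$
We write $M(\omega)$ for their limit whenever it exists. We use the following classical form of the martingale convergence theorem.

\begin{prop}
Let $P$ and $P'$ be finite measures on $\Omega$. For $P$-almost every $\omega$ the ratio $P'[K_n,\omega\cap K_n]/P[K_n,\omega\cap K_n]$ has a finite limit. This limit is the density of the absolutely continuous part of $P'$ with respect to $P$.
\end{prop}

Thus $\mu\ll\nu$ will follow if the set $H=\{M=0\}$ is $\mu$-null.

The first digit divides $\Gamma$ into two halves. The full matchings force a function of finite energy to be constant at infinity in each half. The rungs $e_j$ are too sparse to force the two constants to agree. Hence $\dim\HD=2$, and $\mu\ne\nu$.

Suppose that $\mu(H)>0$, and consider the modifications $f_j(\omega)=\omega+e_j$. In Section 3 we compute their effect on $M$. On a part $H_j$ of $H$, of measure bounded below, $f_j$ raises $M$ from zero to a positive number of order at most $c(e_j)$. Since $c(e_j)\to0$, a forest can belong to only finitely many of the sets $f_j(H_j)$. On the other hand, the measures of these sets are bounded below, which is a contradiction.

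The last bound comes from an estimate for the insertion of an edge, proved in Section 4. The same estimate gives Theorem \ref{general}, and with it $\nu\ll\mu$. The properties of $\Gamma$ are checked in Section 5, and Theorem \ref{infinite} is proved in Section 6.

\section{Modification of forests}

We begin with the two statements whose proofs are postponed.

\begin{proposition}[about insertion]\label{insert}
Let $e$ be an edge of a transient network with endpoints $x\ne y$, and let $b(x)<\infty$. If $Z\subset\Omega$ is a Borel set of configurations in which $x$ and $y$ are not connected, then
$$\mu(Z+e)\ge\frac{c(e)}{c(x)+b(x)}\,\mu(Z)^2.$$
\end{proposition}

\begin{proposition}[about the network $\Gamma$]\label{gamma}
If $\Lambda$ is large enough, then $\Gamma$ is transient and has the following properties.
\begin{enumerate}
\item For every $y$, $g(x,y)\to0$ as $|x|\to\infty$.
\item $c(x)+b(x)\le C/\rho_{|x|}$ for all $x$, with a constant $C$.
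\item $\HD$ is spanned by $1$ and a function $h$ with values in $[0,1]$.
\item $dh(e_j)\ge1/2$ for all large $j$.
\end{enumerate}
\end{proposition}

In the rest of this section the network is $\Gamma$. Put $v=\nabla h/\sqrt{\En(h)}$, so that $\nu=P^{W\oplus\mathbb Rv}$. Denote by $v_K$ the restriction of $v$ to $K$. For a cylinder with $\mu[K,A]>0$, let $a=T^{-1}v_K$, extended by zero outside $K$. Define $u_{K,A}\in h+D_0$ by
$$\nabla u_{K,A}=\sqrt{\En(h)}\,(v-Qa).$$

\begin{lemma}\label{voltage}
The function $u=u_{K,A}$ has the following properties.
\begin{enumerate}
\item On $K$ we have $v-Qa=-I_Ba$. In particular, $du=0$ on $A$.
\item $u(x)-h(x)\to0$ as $|x|\to\infty$.
\item $|du(e)|\le1$ for every edge $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim is the equation $Ta=v_K$. For an edge $f$ we have $Q\delta_f=\sqrt{c(f)}\,\nabla(g_{f^+}-g_{f^-})$. So $u-h$ is a finite linear combination of Green functions, which gives the second claim.

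Put $w=v-Qa$, and let $w'$ be $w$ with its values on $K$ replaced by zeros. By the first claim $w'=w+I_Ba$. Hence $w'+I_Aa=v+(I-Q)a$, and this vector is orthogonal to $W$. It follows that $\langle w',z\rangle=0$ for every $z\in W$ vanishing on $A$. For such $z$,
$$\sum_{e\notin K}(w+z)(e)^2=\sum_{e\notin K}w(e)^2+\sum_{e\notin K}z(e)^2.$$
Take $z=\nabla(\bar u-u)/\sqrt{\En(h)}$. It lies in $W$ by \eqref{clip}, it vanishes on $A$, and $|w+z|\le|w|$ pointwise. Therefore $z$ vanishes outside $K$, so it is supported on $B$. Then $Tz=z-z=0$, whence $z=0$. Thus $du=d\bar u$, which proves the third claim.
\end{proof}

Fix an edge $e$. On $\{\omega:e\notin\omega\}$, let $J_e$ be the density, with respect to $\mu$, of the absolutely continuous part of the measure $Z\mapsto\mu(Z+e)$. It is finite almost everywhere. The next lemma describes the effect of inserting $e$.

\begin{lemma}\label{jump}
There is a Borel function $\zeta_e:\Omega\to[-1,1]$ with the following properties.
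\begin{enumerate}
\item $\zeta_e(\omega)=0$ if the endpoints of $e$ are connected in $\omega$.
\item If $e\notin K$ and $\mu[K,A]>0$, then $\int_{[K,A]}\zeta_e\,d\mu=\mu[K,A]\,du_{K,A}(e)$.
\item For $\mu$-almost every $\omega$ with $e\notin\omega$ and $J_e(\omega)>0$, the limit $M(\omega+e)$ exists, and
\begin{equation}\label{fluct}
M(\omega+e)=M(\omega)+\frac{c(e)}{\En(h)}\cdot\frac{\zeta_e(\omega)^2}{J_e(\omega)}.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e\notin K$ and $A\subset K$. Write $\mu^0=\mu[K+e,A]$ and $\mu^1=\mu[K+e,A+e]$, and define $\nu^0,\nu^1$ in the same way. Let $q$ be the column $(Q_{fe})_{f\in K}$, and put
$$s[K,A]=(-1)^{|B|}\det\begin{pmatrix}Q_K-I_B&v_K\\ q^*&v(e)\end{pmatrix}.$$
For an edge $f\notin K+e$, linearity of the determinant in the column of $f$ gives
\begin{equation}\label{add}
s[K,A]=s[K+f,A]+s[K+f,A+f].
\end{equation}

We claim that
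\begin{equation}\label{square}
\nu^1\mu^0-\nu^0\mu^1=s[K,A]^2,
\end{equation}
a form of the Desnanot--Jacobi identity. By \eqref{det}, both sides are polynomials in the entries of the symmetric matrix $Q$ and of $v$. So it is enough to check the identity for invertible $T$. Set
$$p=Q_{ee}-q^*T^{-1}q,\qquad t=v(e)-q^*T^{-1}v_K,\qquad \eta=1+v_K^*T^{-1}v_K.$$
Schur complements with respect to $T$, together with \eqref{ratio}, give
$$\mu^1=p\,\mu[K,A],\qquad s[K,A]=t\,\mu[K,A],\qquad \nu[K,A]=\eta\,\mu[K,A],$$
$$\nu^1=(-1)^{|B|}\det\begin{pmatrix}T&q&v_K\\ q^*&Q_{ee}&v(e)\\ -v_K^*&-v(e)&1\end{pmatrix}=(p\eta+t^2)\,\mu[K,A].$$
Since $\mu^0=\mu[K,A]-\mu^1$ and $\nu^0=\nu[K,A]-\nu^1$, we obtain \eqref{square}.

Put $\beta=\sqrt{c(e)/\En(h)}$. We next show that
\begin{equation}\label{two}
s[K,A]=\beta\,\mu[K,A]\,du_{K,A}(e)=\beta\,\mu^0\,du_{K+e,A}(e),
\end{equation}
where a product is read as zero if the measure in it is zero. If $\mu^0=0$, then the left side of \eqref{square} is nonpositive, so $s[K,A]=0$. This covers the degenerate cases. If $\mu[K,A]>0$, then the first equality holds because $t=(v-Qa)(e)$. If $\mu^0>0$, then the $e$-coordinate of $(Q_{K+e}-I_{B+e})^{-1}v_{K+e}$ equals $t/(p-1)$. By the first claim of Lemma \ref{voltage}, $\beta\,du_{K+e,A}(e)=t/(1-p)$. This gives the second equality.

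For $n$ with $e\in K_n$, put $\zeta_{e,n}(\omega)=du_{K_n,\,\omega\cap K_n}(e)$. By Lemma \ref{voltage}, $|\zeta_{e,n}|\le1$, and $\zeta_{e,n}=0$ if the endpoints of $e$ are connected in $\omega\cap K_n$. In particular $\zeta_{e,n}=0$ if $e\in\omega$. By \eqref{add} and \eqref{two}, $(\zeta_{e,n})_n$ is a martingale under $\mu$. Let $\zeta_e$ be its limit, defined as zero where the limit does not exist. The first property is clear, and the second follows from \eqref{add} and \eqref{two}.

Finally, let $e\notin\omega$. Divide \eqref{square} by $\mu^0\mu^1$, with $K=K_n\setminus\{e\}$ and $A=\omega\cap K_n$. We get
$$M_n(\omega+e)=M_n(\omega)+\beta^2\,\zeta_{e,n}(\omega)^2\,\frac{\mu^0}{\mu^1}.$$
As $n\to\infty$, the ratio $\mu^1/\mu^0$ tends to $J_e(\omega)$ almost everywhere. This proves \eqref{fluct}.
\end{proof}

\begin{theorem}\label{null}
On $\Gamma$ we have $\mu(H)=0$. Consequently $\mu\ll\nu$.
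\end{theorem}
\begin{proof}
Suppose that $\alpha=\mu(H)>0$. Write $\zeta_j=\zeta_{e_j}$ and $J_j=J_{e_j}$. Let $S_j$ be the event that the endpoints of $e_j$ are not connected. By Propositions \ref{insert} and \ref{gamma} there is $\gamma>0$, independent of $j$, such that
\begin{equation}\label{cost}
\mu(f_j(Z))\ge\gamma\,\mu(Z)^2\qquad\text{for all Borel sets } Z\subset S_j.
\end{equation}

First we show that $\zeta_j\ne0$ on a substantial part of $H$. By the second claims of Lemmas \ref{voltage} and \ref{jump},
$$\int_Z\zeta_j\,d\mu-\mu(Z)\,dh(e_j)\to0\qquad(j\to\infty)$$
for every cylinder $Z$. Since $|\zeta_j|\le1$ and $|dh|\le1$, this extends to all Borel sets by approximation. Take $Z=H$ and recall that $dh(e_j)\ge1/2$. For all large $j$ we obtain
$$\mu(H\cap\{\zeta_j\ne0\})\ge\alpha/3.$$
Note also that $\{\zeta_j\ne0\}\subset S_j$.

Next we show that $J_j$ is rarely small. Put $\kappa=\gamma\alpha/6$. Let $Z$ be the set $S_j\cap\{J_j<\kappa\}$, with a $\mu$-null set carrying the singular part of $\mu(\,\cdot+e_j)$ removed. Then $\mu(f_j(Z))\le\kappa\mu(Z)$, and \eqref{cost} gives $\mu(Z)\le\alpha/6$.

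Let $H_j$ be the set of $\omega\in H$ for which $\zeta_j(\omega)\ne0$, $\kappa\le J_j(\omega)<\infty$, and \eqref{fluct} holds with $e=e_j$. We have shown that $\mu(H_j)\ge\alpha/6$ for large $j$. By \eqref{cost},
\begin{equation}\label{big}
\mu(f_j(H_j))\ge\gamma\alpha^2/36.
\end{equation}
On the other hand, $M=0$ on $H_j$, so \eqref{fluct} implies
$$f_j(H_j)\subset\left\{0<M\le\frac{c(e_j)}{\kappa\,\En(h)}\right\}.$$
Since $c(e_j)\to0$, every configuration belongs to only finitely many of the sets $f_j(H_j)$. By dominated convergence their measures tend to zero, contradicting \eqref{big}.
\end{proof}

\section{Proof of the proposition about insertion}

Consider any transient network and a vertex $x$ with $b(x)<\infty$. Let $G_m$ be the finite network on $V_m\cup\{\partial\}$, and let $\mu^{(m)}$ be the law of its random spanning tree. Let $g^{(m)}$ be the Green function of the walk killed at $\partial$, so that $g^{(m)}\uparrow g$.

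A \emph{two-forest} is a spanning forest of $G_m$ with exactly two components, one containing $x$ and the other containing $\partial$. Let $\mu_x^{(m)}$ be the probability measure on two-forests proportional to the product of conductances. By Kirchhoff's formula, the total weight of two-forests is $g^{(m)}(x,x)$ times the total weight of spanning trees. The measures $\mu_x^{(m)}$ converge weakly to a measure $\mu_x$, the forest with $x$ wired to infinity \cite{LMS}.

We can sample $\mu_x^{(m)}$ by Wilson's algorithm \cite{Wil}. Start with the set $\{x,\partial\}$ and take the remaining vertices in any order. From each vertex run an independent random walk until it hits the part already built, and add the loop erasure of this walk.

\begin{lemma}\label{second}
For every Borel set $Z\subset\Omega$,
$$\mu(Z)^2\le\bigl(1+g(x,x)b(x)\bigr)\,\mu_x(Z),\qquad |\mu(Z)-\mu_x(Z)|\le\sqrt{g(x,x)b(x)}.$$
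\end{lemma}
\begin{proof}
Let $\pi(y)$ be the total conductance of the edges from $y\in V_m$ to $\partial$. For a two-forest put
$$Y=g^{(m)}(x,x)\sum_{y\leftrightarrow x}\pi(y),$$
where the sum is over the component of $x$. Given a spanning tree of $G_m$, remove the last edge of its path from $x$ to $\partial$. This is a bijection onto the pairs consisting of a two-forest and an edge from the component of $x$ to $\partial$. Consequently, if $Z$ depends only on edges not incident to $\partial$, then
\begin{equation}\label{dens}
\mu^{(m)}(Z)=\int_Z Y\,d\mu_x^{(m)}.
\end{equation}
In particular, $Y$ has mean $1$.

We estimate its second moment. Let $p(y,t)=g^{(m)}(y,t)/g^{(m)}(t,t)$ be the probability that the walk from $y$ hits $t$ before $\partial$. Run Wilson's algorithm first from $y$ and then from $z$. If both vertices end up connected to $x$, then the first walk stops at $x$. The second walk stops either at $x$, or at a vertex $t\ne x$ that the first walk visited on its way to $x$. Hence
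$$\mu_x^{(m)}(y\leftrightarrow x,\ z\leftrightarrow x)\le p(y,x)p(z,x)+\sum_{t\ne x}p(y,t)\,p(t,x)\,p(z,t).$$
The sum $\sum_y g^{(m)}(t,y)\pi(y)$ is the probability that the walk from $t$ reaches $\partial$, which is $1$. Therefore
$$\sum_y\pi(y)p(y,t)=\frac1{g^{(m)}(t,t)}\le c(t).$$
Multiplying the previous inequality by $g^{(m)}(x,x)^2\pi(y)\pi(z)$ and summing over $y$ and $z$, we get
$$\int Y^2\,d\mu_x^{(m)}\le1+g^{(m)}(x,x)\sum_{t\ne x}g^{(m)}(x,t)c(t)^2\le1+g(x,x)b(x).$$
Apply the Cauchy--Schwarz inequality in \eqref{dens}, once to $Y$ and once to $Y-1$, and let $m\to\infty$. This proves both claims for events depending on finitely many edges. The general case follows by approximation with respect to $\mu+\mu_x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{insert}]
Let $S$ be the event that $x$ and $y$ are not connected. Adding $e$ to a two-forest from $S$ gives a spanning tree of $G_m$. This map is injective and multiplies the weight by $c(e)$. So if an event $Z'$ depends on finitely many edges other than $e$, then for large $m$
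$$\mu^{(m)}(Z'\cap\{e\in\omega\})\ge c(e)\,g^{(m)}(x,x)\,\mu_x^{(m)}(Z'\cap S).$$

By Wilson's algorithm, the $\mu_x^{(m)}$-probability that $y$ is joined to $x$ by a path of length greater than $\ell$ is at most the probability that the walk from $y$ on the infinite network first hits $x$ at a finite time greater than $\ell$. This bound does not depend on $m$ and tends to zero as $\ell\to\infty$. Connection by a path of length at most $\ell$ depends on finitely many edges. Therefore $\mu_x^{(m)}(Z'\cap S)\to\mu_x(Z'\cap S)$, and
$$\mu(Z'\cap\{e\in\omega\})\ge c(e)\,g(x,x)\,\mu_x(Z'\cap S).$$
This inequality between measures extends to all Borel events $Z'$ not depending on $e$. Take $Z'=Z\cup(Z+e)$. With Lemma \ref{second} we obtain
$$\mu(Z+e)\ge c(e)\,g(x,x)\,\mu_x(Z)\ge\frac{c(e)\,\mu(Z)^2}{g(x,x)^{-1}+b(x)}.$$
It remains to use $g(x,x)^{-1}\le c(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
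The hypothesis implies transience. For the walk started at $x$ we have $\mathbb E\sum_n c(X_n)=\sum_y g(x,y)c(y)^2$. For fixed $x,x'$ the ratio $g(x',y)/g(x,y)$ is bounded in $y$, so $b$ is finite at every vertex.

Let $\mu(Z)=0$. For a finite set $F\subset E$, denote by $Z_F$ the set of $\omega$ disjoint from $F$ such that $\omega\cup F$ has no cycles and belongs to $Z$. Clearly $\mu(Z_\varnothing)=0$. If $e\in F$, then the endpoints of $e$ are not connected in any $\omega\in Z_F$, and $Z_F+e\subset Z_{F\setminus\{e\}}$. By Proposition \ref{insert} and induction on $|F|$, all the sets $Z_F$ are $\mu$-null.

Take a coupling $\omega\subset\omega'$ of $\mu$ and $\nu$. Almost surely $\omega'$ has no cycles, and $\omega'\setminus\omega$ is finite because its mean size is $\dim\HD-1$. Hence $\nu(Z)\le\sum_F\mu(Z_F)=0$.
\end{proof}

\section{Harmonic functions on the tree with rungs}

In this section and the next, $C$ denotes absolute constants. Up to bounded factors,
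\begin{equation}\label{orders}
N_n\asymp2^{n/2},\qquad \rho_n\asymp2^{n/5},\qquad r_n\asymp\rho_n/N_n\asymp2^{-3n/10}.
\end{equation}
The following two lemmas apply to any network obtained from $\mathbb T$ by adding rungs. Such a network is transient, since the resistance of $\mathbb T$ from the root to infinity is $r_0<\infty$.

\begin{lemma}\label{green}
For all $x$ and $n$,
$$\sum_{|y|=n}g(x,y)=N_n\,r_{\max(n,|x|)}.$$
In particular, $g(x,y)\le N_{\min(|x|,|y|)}\,r_{\max(|x|,|y|)}$.
\end{lemma}
\begin{proof}
The function $F(x)=N_nr_{\max(n,|x|)}$ belongs to $D_0$, as the limit of the finitely supported functions $(F-N_nr_m)_+$. It is constant on levels, so no current flows through the rungs. For $k>n$ each edge between levels $k-1$ and $k$ carries the current $N_n/N_k$, and the other edges carry none. Thus a unit current enters at each vertex of level $n$, and $F$ is harmonic elsewhere. Hence $F=\sum_{|y|=n}g_y$. The inequality follows from the symmetry of $g$.
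\end{proof}

Identify the rays of $\mathbb T$ with infinite binary words, equipped with the uniform product measure. Let $\theta_i$ be the flip of the $i$-th digit. For a function $u$ on the vertices, let $u_n(\xi)$ be its value at the vertex of level $n$ on the ray $\xi$.

\begin{lemma}\label{boundary}
If $u\in D$, then $u_n$ converges in $L^2$ to a function $u_\infty$. If the network contains the full matchings of infinitely many levels $2k-1$ with $i(k)=i$, then $u_\infty\circ\theta_i=u_\infty$. If $u_\infty=0$, then $u\in D_0$.
\end{lemma}
\begin{proof}
Let $\En_k$ be the energy of $u$ on the edges between levels $k-1$ and $k$. Then $\|u_k-u_{k-1}\|^2=\En_k\rho_k/N_k$. By the Cauchy--Schwarz inequality the limit exists, and
$$\|u_n-u_\infty\|^2\le r_n\sum_{k>n}\En_k.$$

The energy of $u$ on a full matching of level $n$ that flips the digit $i$ equals $\frac{N_n}{2\rho_n}\|u_n-u_n\circ\theta_i\|^2$. It is at most $\En(u)$, while $N_n/\rho_n\to\infty$. This gives the second claim.

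Let $u_\infty=0$. The energy of $u\cdot\mathbf 1_{\{|x|\ge n\}}$ is the energy of $u$ on the edges inside $\{|x|\ge n\}$ plus
$$\frac{N_n}{\rho_n}\|u_n\|^2\le C\sum_{k>n}\En_k.$$
Both terms tend to zero. So the finitely supported functions $u\cdot\mathbf 1_{\{|x|<n\}}$ converge to $u$ pointwise and in energy.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gamma}]
The first property is immediate from Lemma \ref{green}. Since $c(y)\le3/\rho_{|y|}$, the same lemma and \eqref{orders} give, for $|x|=k$,
$$b(x)\le9\sum_n\frac{N_nr_{\max(n,k)}}{\rho_n^2}\le C\,2^{-3k/10}\sum_{n\le k}2^{n/10}+C\sum_{n>k}2^{-n/5}\le\frac{C}{\rho_k}.$$
This is the second property.

Let $\sigma$ be the indicator of the vertices whose word begins with $1$. Its gradient is supported on the rungs $e_j$ and on one edge at the root, so $\sigma\in D$. Let $h$ be the component of $\sigma$ in $\HD$. It is the unique function of least energy in $\sigma+D_0$, so \eqref{clip} implies $0\le h\le1$.

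By Lemma \ref{boundary}, for any $u\in D$ the function $u_\infty$ is invariant under all $\theta_i$ with $i\ge2$. Its Walsh expansion then shows that it depends only on the first digit. Subtracting a linear combination of $1$ and $\sigma$ from $u$, we can make $u_\infty$ vanish, and then the difference lies in $D_0$. Thus $D=D_0+\mathbb R1+\mathbb Rh$, which is the third property.

Finally, $\sigma-h\in D_0$ and $\nabla h\perp\nabla g_x$, so
$$\sigma(x)-h(x)=\sum_e c(e)\,d\sigma(e)\,dg_x(e).$$
For $|x|=k\ge1$, Lemma \ref{green} and \eqref{orders} yield
$$|\sigma(x)-h(x)|\le2r_k+\frac1\Lambda\sum_{n\le k}\frac{N_nr_k}{\rho_n}+\frac1\Lambda\sum_{n>k}\frac{N_kr_n}{\rho_n}\le2r_k+\frac C\Lambda,$$
where $C$ does not depend on $\Lambda$. Choose $\Lambda\ge5C$. Since $d\sigma(e_j)=1$ and $r_k\to0$, the fourth property follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{gamma}, on $\Gamma$ we have $\dim\HD=2$, so $\mu\ne\nu$. Theorem \ref{null} gives $\mu\ll\nu$. Since $b$ is finite, Theorem \ref{general} gives $\nu\ll\mu$. Now apply Proposition \ref{subdiv}.
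\end{proof}

\section{Infinitely many additional edges}

\begin{proof}[Proof of Theorem \ref{infinite}]
Add to $\mathbb T$ the full matchings of all odd levels greater than $m$, including those that flip the first digit. Call this network $\mathbb T_m$. Let $\Gamma_m$ be obtained from it by contracting the levels $0,\dots,m$ to a vertex $o$. By Lemma \ref{boundary}, every function of finite energy on $\Gamma_m$ is a constant plus an element of $D_0$. Hence the free and wired forests of $\Gamma_m$ coincide.

As in Lemma \ref{green}, on $\Gamma_m$ we have $g(o,o)=r_m$ and $g(o,y)=r_{|y|}$ for $y\ne o$. Therefore
$$g(o,o)\,b(o)\le9r_m\sum_{n>m}\frac{N_nr_n}{\rho_n^2}\le\frac C{N_m}.$$
By Lemma \ref{second} we can choose $m_k$ so that on $\Gamma_{m_k}$ the total variation distance between $\mu$ and $\mu_o$ is at most $2^{-k}\varepsilon/4$.

Take a ray $z_1,z_2,\dots$. For each $k$, join $z_k$ by an edge to the root of a copy of $\mathbb T_{m_k}$, called the $k$-th \emph{block}. The \emph{core} is the tree formed by the ray, the joining edges, and the levels $0,\dots,m_k$ of the $k$-th block for every $k$. Give all core edges resistance $1$. Multiply the remaining resistances of the $k$-th block by a large integer $\lambda_k$.

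The resulting network $G$ is simple and has maximal degree $3$. The indicators of the blocks have finite energy. They are linearly independent modulo $D_0$, because each block is transient. So $\dim\HD=\infty$.

We now choose $\lambda_k$. Let $\gamma_k$ be the total conductance between the levels $m_k$ and $m_k+1$ of the $k$-th block. It is proportional to $1/\lambda_k$. If $f$ is a core edge and $\varphi$ is a finitely supported function with $|d\varphi(f)|=1$, then
$$\mu(f\notin\omega)=\operatorname{dist}(\delta_f,W)^2\le\sum_{e\ne f}c(e)\,d\varphi(e)^2.$$
Suppose $f$ lies in the $k$-th block or joins it to the ray. Take for $\varphi$ the indicator of the finite part of the core cut off by $f$. The bound is then at most $\gamma_k$. Suppose $f=z_kz_{k+1}$. Let $\varphi$ vanish at $z_1,\dots,z_k$, equal $1$ at $z_{k+1}$, and decrease linearly to $0$ along the next $\ell$ edges of the ray. Extend it by $\varphi(z_i)$ on the core of the $i$-th block, and by zero elsewhere. Letting $\ell\to\infty$, we obtain the bound $\sum_{i>k}\gamma_i$.

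Thus, if $\lambda_k$ grows fast enough, the sum of $\mu(f\notin\omega)$ over all core edges is less than $\varepsilon/4$. The same holds for $\nu$, which dominates $\mu$.

Fix $n$, and let $F$ be the finite subtree of the core spanned by $z_1,\dots,z_n$ and the cores of the first $n$ blocks. Conditioning on $F\subset\omega$ changes each of $\mu$ and $\nu$ by less than $\varepsilon/4$ in total variation. The conditional laws are the two forests of the contracted network $G/F$, as one sees from the finite approximations. This network consists of $n+1$ pieces glued at a single vertex $o$, and the first $n$ pieces are rescaled copies of $\Gamma_{m_1},\dots,\Gamma_{m_n}$.

Under the free forest of $G/F$ these $n$ pieces are independent, and each has its own free law, which equals its wired law. In a finite wired approximation the pieces share only $o$ and $\partial$. So a spanning tree restricts to a spanning tree of exactly one piece, and to two-forests of the others. Passing to the limit, the wired forest of $G/F$ on the first $n$ pieces is a mixture of product measures, whose $k$-th factor is either $\mu$ or $\mu_o$ of $\Gamma_{m_k}$. Each such product is within $\sum_k2^{-k}\varepsilon/4\le\varepsilon/4$ of the free law.

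Consequently, the restrictions of $\mu$ and $\nu$ to $F$ and the first $n$ blocks are at distance at most $3\varepsilon/4$. Let $n\to\infty$ and apply Proposition \ref{subdiv}.
\end{proof}

\section{Appendix. A sufficient condition for singularity}

\begin{theorem}
If the wired forest of a network is change intolerant, then $\mu$ and $\nu$ are either equal or mutually singular.
\end{theorem}

The hypothesis holds, for example, when all trees of the wired forest have one end. In that case $e\in\omega$ if and only if an endpoint of $e$ lies in a finite component of $\omega\setminus\{e\}$.

\begin{proof}
Let $\mu\ne\nu$, so that the network is transient. Put $U=\nabla\HD$, and choose a unit vector $v\in U$. Set
$$\mu'=P^{W\oplus\mathbb Rv},\qquad \mu''=P^{W\oplus(U\ominus\mathbb Rv)}.$$

First we show that $\mu'\perp\mu$. Exhaust $W$ by finite-dimensional subspaces $L_k$. In a monotone coupling of $P^{L_k}$ and $P^{L_k\oplus\mathbb Rv}$ the two configurations differ by one edge. A subsequential weak limit is a coupling $\omega\subset\omega'$ of $\mu$ and $\mu'$ with $|\omega'\setminus\omega|\le1$. The mean of this number is $1$, so it equals $1$ almost surely.

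By change intolerance, for every $e$ there is a Borel set $Z_e\subset\{e\notin\omega\}$ that contains $\mu$-almost every configuration without $e$ and satisfies $\mu(Z_e+e)=0$. The coupling shows that $\mu'$ is carried by the $\mu$-null set $\bigcup_e(Z_e+e)$.

Now let $\mu[K,A]>0$, and consider the self-adjoint operator $I+R^*T^{-1}R$ on $U$ from \eqref{ratio}. It differs from the identity by an operator of finite rank. By \eqref{ratio} for one-dimensional subspaces, its quadratic form at any unit vector is a ratio of probabilities. So the operator is positive semidefinite. Fischer's inequality says that the determinant of a positive semidefinite block matrix is at most the product of the determinants of its diagonal blocks. For the decomposition $U=\mathbb Rv\oplus(U\ominus\mathbb Rv)$ it gives
$$\frac{\nu[K,A]}{\mu[K,A]}\le\frac{\mu'[K,A]}{\mu[K,A]}\cdot\frac{\mu''[K,A]}{\mu[K,A]}.$$
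Take $K=K_n$ and $A=\omega\cap K_n$. For $\mu$-almost every $\omega$ the first factor tends to zero and the second has a finite limit. Hence $M=0$ almost everywhere, and $\nu\perp\mu$.
\end{proof}

\end{document}
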